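# Optimal normal approximation for stationary random fields on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Machkouri, Volný and Wu proved a central limit theorem for functions of i.i.d. fields summed over arbitrary finite sets $\Gamma\subset\mathbb Z^d$. We prove that it holds with the optimal Berry–Esseen rate $|\Gamma|^{-1/2}$, under three moments and a dependence condition whose weight is sharp in every dimension. Under their original second-moment hypothesis, we also prove that it holds uniformly over Vapnik–Chervonenkis (VC) classes and over classes with finite bracketing integral.

## 1. Results

Let $(\varepsilon_i)_{i\in\mathbb Z^d}$ be i.i.d., with an independent copy $(\varepsilon_i')$. Let
$$X_j=g(\varepsilon_{j-u};\,u\in\mathbb Z^d)$$
be centered and square integrable. For a function $H$ of the inputs, $H^{(i)}$ is obtained by replacing $\varepsilon_i$ by $\varepsilon'_i$, and $\nabla_iH=H^{(i)}-H$. Wu's physical dependence coefficients are $\delta_{u,p}=\|\nabla_{j-u}X_j\|_p$. Let $\delta^*_{1,p}\ge\delta^*_{2,p}\ge\cdots$ be their nonincreasing rearrangement, and put
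$$\Delta_p=\sum_u\delta_{u,p},\qquad \Theta_p=\sum_{k\ge1}\sqrt k\,\delta^*_{k,p}.$$
Enumerating $\mathbb Z^d$ by distance from the origin shows that $\Theta_p<\infty$ whenever $\sum_u(1+|u|)^{d/2}\delta_{u,p}<\infty$.

Write $S_\Gamma=\sum_{j\in\Gamma}X_j$. Let $Z$ be standard normal, and let $d_K$ and $d_W$ be the Kolmogorov and Wasserstein-1 distances.

### Previous results

*Central limit theorem.* Theorem 1 of [EVW] gives asymptotic normality of $|\Gamma|^{-1/2}S_\Gamma$ as $|\Gamma|\to\infty$ when $\Delta_2<\infty$. Weighted sums are treated in [BD] and, under Hannan's condition, in [KVW]. These results have no rate.

*Rates for fields.* The rate $|\Gamma|^{-1/2}$ under three moments is known for $m$-dependent fields [CS]. Rates for infinite-range functions of independent fields go back to Heinrich [H]. Under polynomial physical dependence conditions, Giraudo [G] obtained rates strictly slower than $|\Gamma|^{-1/2}$, on domains with negligible boundary.

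*Rates for intervals of $\mathbb Z$.* Jirak [J1] obtained the optimal rate for causal sequences with $\sum_r r^2\delta_{r,3}<\infty$. His recent paper [J2] weakens this to $\sum_r r^{1/2}\sup_{|u|\ge r}\delta_{u,3}<\infty$, for two-sided sequences, and shows that the exponent $1/2$ is sharp. It also gives nonuniform bounds, which we do not consider.

*Invariance principles.* For a VC class of index $V$, Theorem 2(i) of [EVW] needs $\Delta_p<\infty$ for some $p>2(V-1)$. For larger classes, [EVW] needs exponential moments or boundedness. See [BD, KVW] for extensions. Two moments were known to suffice for rectangles [VW], and for i.i.d. fields under bracketing entropy [B, AP].

### New results

**Theorem 1.** Let $(a_j)$ be finitely supported real weights, $S=\sum_ja_jX_j$ and $s^2=ES^2>0$. Put $\eta=\|a\|_\infty/\|a\|_2$, and suppose that $\Theta_3\|a\|_2/s\le\kappa<\infty$. Then
$$d_W(S/s,Z)\le C\kappa^3\eta,\qquad d_K(S/s,Z)\le C(\kappa)\,\eta .$$
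Here $C$ is absolute and $C(\kappa)$ depends only on $\kappa$. In particular, if $\Theta_3<\infty$, every finite $\Gamma$ with $ES_\Gamma^2\ge c|\Gamma|>0$ satisfies
$$d_K\big(S_\Gamma/\|S_\Gamma\|_2,\,Z\big)\le C(\Theta_3/\sqrt c)\,|\Gamma|^{-1/2}.$$

This extends the exact-variance uniform bound of [J2], for our model, to all dimensions, domains and weights. The hypothesis is strictly weaker even for intervals of $\mathbb Z$, because it ignores where the influential inputs lie. For example, it allows any Lipschitz function of $\sum_k k^{-2}\varepsilon_{j-2^k}$ with $\varepsilon_0\in L^3$.

The weight $\sqrt k$ cannot be reduced.

**Theorem 2.** Let $d\ge1$ and $0\le\omega_k=o(\sqrt k)$. There is a field with $\Delta_p+\sum_k\omega_k\delta^*_{k,p}<\infty$ for all $p<\infty$ such that, for $\Gamma_n=\{1,\dots,n\}^d$,
$$ES_{\Gamma_n}^2\ge|\Gamma_n|\quad\text{and}\quad|\Gamma_n|^{1/2}\,d_K\big(S_{\Gamma_n}/\|S_{\Gamma_n}\|_2,Z\big)\to\infty .$$

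For the last result, fix a nonincreasing $\mathcal H:(0,1]\to[1,\infty)$ with $J=\int_0^1\sqrt{\mathcal H(x)}\,dx<\infty$. Call $\mathcal W\subset[0,1]^\Gamma$ *admissible* if one of the following holds.

- **(U)** For every probability $\mu$ on $\Gamma$ and every $x\in(0,1]$, $\mathcal W$ is covered by at most $e^{\mathcal H(x)}$ balls of radius $x$ in $L^2(\mu)$.
- **(B)** For every $x\in(0,1]$, $\mathcal W$ is covered by at most $e^{\mathcal H(x)}$ brackets $\{w:\underline w\le w\le\overline w\}\subset[0,1]^\Gamma$ with $\sum_j(\overline w_j-\underline w_j)\le x^2|\Gamma|$.

Put $\nu_X(w)=|\Gamma|^{-1/2}\sum_{j\in\Gamma}w_j(X_j-EX_j)$. Let $\gamma_X$ be the centered Gaussian process with the same covariance.

**Theorem 3.** Assume only that $\Delta_2<\infty$.

(a) For admissible $\mathcal W$, $\;E\sup_{w\in\mathcal W}|\nu_X(w)|\le CJ\Delta_2$, with $C$ absolute.

(b) Let $\Gamma_n$ be arbitrary finite sets with $|\Gamma_n|\to\infty$, and let $\mathcal W_n\subset[0,1]^{\Gamma_n}$ be admissible for the same $\mathcal H$. Then the Wasserstein-1 distance between $\nu_X$ and $\gamma_X$ in $\ell^\infty(\mathcal W_n)$ tends to $0$.

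(c) Let $\lambda$ be Lebesgue measure. Let $\mathcal A$ be a class of Borel subsets of $[0,1]^d$ that is VC, or satisfies $\int_0^1\sqrt{\log N_{[\,]}(x,\mathcal A,L^2(\lambda))}\,dx<\infty$, where $N_{[\,]}$ is the bracketing number. Let $R_j$ be the unit cube with upper corner $j$. Then
$$\Big(n^{-d/2}\sum_j\lambda(nA\cap R_j)X_j\Big)_{A\in\mathcal A}$$
converges in law in $C(\mathcal A)$ to $\sigma$ times standard set-indexed Brownian motion, where $\sigma^2=\sum_uE(X_0X_u)$.

Theorem 1 of [EVW] is the case $\mathcal W_n=\{\mathbf 1\}$ of (b). Part (c) lowers the moment order in their Theorem 2(i) to the optimal value $2$, removes the regularity assumption on the sets, and extends the theorem of [B, AP] to all fields with $\Delta_2<\infty$. It does not supersede their results for entropy without bracketing.

## 2. Preliminaries

Let $E_i$ integrate out $\varepsilon_i$, and put $D_i=1-E_i$. For functions of a finite, totally ordered set $I$ of inputs, put $P_i=D_i\prod_{l>i}E_l$. These operators are commuting orthogonal projections, and
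$$\sum_iP_iH=H-EH,\qquad \|P_iH\|_p\le\|D_iH\|_p\le\|\nabla_iH\|_p .$$
Any family $(P_iH_i)_{i\in I}$ is a martingale difference sequence. For $2\le p<\infty$, Burkholder's inequalities give
$$\Big\|\sum_iP_iH_i\Big\|_p^2\le C_p\sum_i\|P_iH_i\|_p^2,\qquad \Big\|\Big(\sum_i(P_iH)^2\Big)^{1/2}\Big\|_p\le C_p\|H\|_p. \tag{1}$$
For $F=\sum_j a_jX_j$ we have
$$\max_i\|\nabla_iF\|_p\le\|a\|_\infty\Delta_p,\qquad \sum_i\|\nabla_iF\|_p^2\le\|a\|_2^2\Delta_p^2,\qquad \|F\|_p\le C_p\|a\|_2\Delta_p. \tag{2}$$
The first two bounds are Young's convolution inequality and also hold for $p=\infty$. The third is [EVW, Proposition 1].

**Local approximation.** Fix $p\in\{2,3\}$ with $\Delta_p<\infty$. Choose distinct sites $u_1,u_2,\dots$ with $\delta_{u_k,p}=\delta_k:=\delta^*_{k,p}$, so that all other sites have coefficient zero. Put
$$\mathcal N_m(j)=\{j-u_1,\dots,j-u_m\},\qquad X_j^{[m]}=E\big(X_j\mid\varepsilon_i,\ i\in\mathcal N_m(j)\big).$$
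By Jensen's inequality, the coefficients of $X^{[m]}$ are at most those of $X$. Martingale convergence and (1) give, with $X^{[\infty]}=X$,
$$\|X_j^{[m']}-X_j^{[m]}\|_p\le C\Big(\sum_{m<k\le m'}\delta_k^2\Big)^{1/2},\qquad 0\le m<m'\le\infty. \tag{3}$$
Let $\chi_b(x)=\max(-b,\min(x,b))$ and $Y_j=\chi_b(X_j^{[m]})-E\chi_b(X_j^{[m]})$. We call $Y$ a *bounded local approximation*. Its coefficients are also at most those of $X$, so
$$\Delta_2(X-Y)\le2\sum_k\min(\delta_k,\|X_0-Y_0\|_2)\longrightarrow0\qquad(m,b\to\infty). \tag{4}$$

**An interpolation identity.** Let $(\xi_i)_{i\in I}$ be independent Bernoulli$(t)$ variables, independent of the inputs. The operator $\Pi_\xi=\prod_i(E_i+\xi_iD_i)$ is conditional expectation given the inputs with $\xi_i=1$. Put $Q_t=E_\xi\Pi_\xi=\prod_i(E_i+tD_i)$. Averaging factor by factor gives
$$(1-t)D_iQ_t=E_\xi[(\xi_i-t)\Pi_\xi]. \tag{5}$$
This is a product-space form of the identity used by Ivanisvili, van Handel and Volberg [IHV].

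The Hoeffding components of $G$ are $G_A=\prod_{i\in A}D_i\prod_{i\notin A}E_i\,G$, for $A\subset I$. They are orthogonal, and $Q_tG=\sum_At^{|A|}G_A$. For a site $l$, define
$$G_l=\sum_{A\ni l}\frac{G_A}{|A|},\qquad\text{so that}\qquad G-EG=\sum_lG_l,\quad E_lG_l=0.$$
This decomposition underlies Chatterjee's covariance formula [C]. Write $|DH|=(\sum_i(D_iH)^2)^{1/2}$.

**Lemma 4.** Let $r\in\{2,3\}$ and $G\in L^r$. There are numbers $\mu_l\ge0$ such that, for all $K\subset I$ and $l\in I$,
$$\Big\|\sum_{l\in K}G_l\Big\|_r^2\le\mu(K):=\sum_{l\in K}\mu_l,\qquad \big\|\,|DG_l|\,\big\|_r^2\le\mu_l .$$
One can take $\mu(I)=\operatorname{Var}G$ if $r=2$, and $\mu_l=C\|\nabla_lG\|_3^2$ if $r=3$.

*Proof.* For $r=2$, take $\mu_l=\sum_{A\ni l}\|G_A\|_2^2/|A|$. By orthogonality, the second bound is an equality, and the first follows from $(|A\cap K|/|A|)^2\le|A\cap K|/|A|$.

Let $r=3$. Since $P_lG=\sum_{\max A=l}G_A$, the variable $G_l$ is the average of $P_lG$ over all orders on $I$. So (1) gives the first bound. By (5) and Bessel's inequality in $\xi$,
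$$|DQ_tH|^2\le\frac t{1-t}E_\xi(\Pi_\xi H)^2,\qquad\text{hence}\qquad\big\|\,|DQ_tH|\,\big\|_3\le\sqrt{\frac t{1-t}}\,\|H\|_3 .$$
As $G_l=\int_0^1Q_tD_lG\,dt/t$, we get $\|\,|DG_l|\,\|_3\le\pi\|D_lG\|_3$. ∎

## 3. The key covariance estimate

For centered $U$, define
$$T(U,V)=\sum_iE_i[P_iU\cdot V]=\sum_iE_i[P_iU\cdot D_iV].$$
Then $ET(U,V)=E(UV)$. Since $(P_iU)^{(i)}$ has conditional mean zero given $\varepsilon$,
$$E(UH)=\sum_iE\big[(P_iU)^{(i)}\,\nabla_iH\big],\qquad T(U,V)=\sum_iE\big[(P_iU)^{(i)}\,\nabla_iV\,\big|\,\varepsilon\big]. \tag{6}$$

Bounding the fluctuations of $T$ by taking the norm of each second difference leads to $\sum_{u,v}\min(\delta_{u,p},\delta_{v,p})\asymp\sum_k k\,\delta^*_{k,p}$. The next lemma uses cancellation to replace $k$ by $\sqrt k$.

**Lemma 5.** Let $(p,q,r)$ be $(3,3,3)$ or $(6,3,2)$. Let $X,Y$ be any centered fields of the form in Section 1 such that $X_j$ and $Y_j$ depend only on the inputs in $\mathcal N_n(j)$, for some finite $n$. Put
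$$\alpha_k=\delta_{u_k,p}(X),\quad\beta_k=\delta_{u_k,q}(Y),\quad\alpha=\sum_k\sqrt k\,\alpha_k,\quad\beta=\sum_k\sqrt k\,\beta_k .$$
Let $U=\sum a_jX_j$ and $V=\sum a_jY_j$, where $a$ is finitely supported, $\|a\|_2=1$ and $\|a\|_\infty=\eta$. Let $I$ contain all inputs of the summands. Then, for $G$ and $\mu$ as in Lemma 4,
$$|\operatorname{Cov}(T(U,V),G)|\le C\eta\,\alpha\beta\,\mu(I)^{1/2}.$$

*Proof.* For indices $(i,k,m)$, write $j=i+u_k$ and $j'=i+u_m$. The covariance equals
$$\sum_{i,k,m,l}a_ja_{j'}E[T_{ikm}G_l],\qquad T_{ikm}=E_i[P_iX_j\cdot D_iY_{j'}].$$
We split the sum according to whether $l$ lies in $K_{ikm}=\mathcal N_k(j)\cup\mathcal N_m(j')$.

*Terms with $l\in K_{ikm}$.* We have $K_{ikm}=i+K_{0km}$, so $\sum_i\mu(K_{ikm})\le(k+m)\mu(I)$. Sum over $l$ first, then use Hölder's inequality, Lemma 4, and Cauchy–Schwarz in $i$. These terms contribute at most
$$\sum_{k,m}\alpha_k\beta_m\sum_i|a_{i+u_k}a_{i+u_m}|\,\mu(K_{ikm})^{1/2}\le\eta\,\mu(I)^{1/2}\sum_{k,m}\alpha_k\beta_m\sqrt{k+m}.$$
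The last sum is at most $\sqrt2\,\alpha\beta$.

*Terms with $l\notin K_{ikm}$.* We have
$$T_{ikm}=E_i[P_iD_lX_j\cdot D_iY_{j'}]+E_i[P_iE_lX_j\cdot D_lY_{j'}]+E_i[P_iE_lX_j\cdot E_lY_{j'}].$$
The third term does not depend on $\varepsilon_l$, so it is orthogonal to $G_l$. Let $\Sigma_1$ and $\Sigma_2$ be the total contributions of the first two terms.

In $\Sigma_1$, the variable $D_lX_j$ vanishes unless $j=l+u_h$ for some $h$. The condition $l\notin\mathcal N_k(j)$ then says that $k<h$, that is, $i\in\mathcal N_{h-1}(j)$. Hence, with $j=l+u_h$,
$$\Sigma_1=\sum_{l,h}a_j\sum_{i\in\mathcal N_{h-1}(j)}E\big[P_i(D_lX_j)\,V_{il}\,E_iG_l\big],\qquad V_{il}=\sum_{m:\ l\notin\mathcal N_m(i+u_m)}a_{i+u_m}D_iY_{i+u_m}.$$
Here $\|V_{il}\|_q\le\eta\beta$ and $|E_iG_l|\le|G_l|+|DG_l|$. By Cauchy–Schwarz in $i$, Hölder's inequality and the second bound in (1), the inner sum has absolute value at most
$$C\alpha_h\cdot\sqrt h\,\eta\beta\cdot2\sqrt{\mu_l}.$$
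Since $\sum_l|a_{l+u_h}|\sqrt{\mu_l}\le\mu(I)^{1/2}$, we get $|\Sigma_1|\le C\eta\alpha\beta\,\mu(I)^{1/2}$.

In the same way, with $j'=l+u_h$,
$$\Sigma_2=\sum_{l,h}a_{j'}\,E\Big[D_lY_{j'}\sum_{i\in\mathcal N_{h-1}(j')}U_{il}\,(G_l-D_iG_l)\Big],\qquad U_{il}=\sum_{k:\ l\notin\mathcal N_k(i+u_k)}a_{i+u_k}P_iE_lX_{i+u_k}.$$
For fixed $l$, the $U_{il}$ are martingale differences in $i$, with $\|U_{il}\|_p\le\eta\alpha$. So both $\sum_iU_{il}$ and $(\sum_iU_{il}^2)^{1/2}$, taken over $\mathcal N_{h-1}(j')$, have $L^p$ norm at most $C\sqrt h\,\eta\alpha$. The inner sum is bounded in absolute value by
$$\Big|\sum_iU_{il}\Big|\,|G_l|+\Big(\sum_iU_{il}^2\Big)^{1/2}|DG_l|.$$
The expectation is therefore at most $C\beta_h\sqrt h\,\eta\alpha\sqrt{\mu_l}$ in absolute value. Summing over $l$ and $h$ as before completes the proof. ∎

## 4. Proof of Theorem 1

Use the local approximation of Section 2 with $p=3$. It suffices to prove the bounds for $X^{[n]}$, uniformly in large $n$. Indeed, the sums converge in $L^3$, and the hypothesis holds for them with $2\kappa$ in place of $\kappa$.

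After rescaling and renaming $\kappa$, we may thus assume that $X_j$ depends only on the inputs in $\mathcal N_n(j)$, and that
$$\|a\|_2=1,\qquad F=\sum a_jX_j,\qquad EF^2=1,\qquad\delta_{u_k,3}\le\delta_k,$$
where $(\delta_k)$ is nonincreasing and $\sum\sqrt k\,\delta_k\le\kappa$. In particular, $\eta\le1$ and $\delta_k\le\frac32\kappa k^{-3/2}$.

For a 1-Lipschitz $f$, Stein's equation
$$x\varphi(x)-\varphi'(x)=f(x)-Ef(Z) \tag{7}$$
has a solution with $|\varphi|\le2$, $|\varphi'|\le1$ and $\varphi'$ 2-Lipschitz [CGS, Lemma 2.4].

### Step 1. The Wasserstein bound

By (6), Taylor's formula and (2),
$$\big|E[F\varphi(F)]-E[T(F,F)\varphi'(F)]\big|\le\sum_i\|\nabla_iF\|_3^3\le\kappa^3\eta .$$
Lemma 5 with exponents $(3,3,3)$ and $G=\varphi'(F)$ gives $|E[(T(F,F)-1)\varphi'(F)]|\le C\kappa^3\eta$. By (7),
$$d_W(F,Z)\le C\kappa^3\eta. \tag{8}$$

In the rest of this section, constants depend only on $\kappa$.

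### Step 2. An auxiliary sum with bounded increments

A bounded local approximation $Y$ satisfies
$$\|X_0-Y_0\|_2\le\|X_0-X_0^{[m]}\|_2+b^{-1/2}\|X_0\|_3^{3/2}\le C(m^{-1}+b^{-1/2}).$$
By (2), (4) and $\delta_k\le Ck^{-3/2}$, we can choose $m$ and $b$, depending only on $\kappa$, so that $W=\sum a_jY_j$ has $\|W-F\|_2\le\frac12$. Then $\rho:=E(WF)\in[\frac12,\frac32]$. Since $\sum_k\sqrt k\,\delta_{u_k,\infty}(Y)\le4bm^{3/2}$, (2) gives
$$\max_i\|\nabla_iW\|_\infty\le C\eta,\qquad\sum_i\|\nabla_iW\|_\infty^2\le C,\qquad\|W\|_6\le C. \tag{9}$$

Fix $z\in\mathbb R$ and put $f(x)=1-e^{-(x-z)_+}$. This function is bounded and 1-Lipschitz, and $f'=\mathbf 1_{(z,\infty)}-f$ is a version of its derivative. We shall evaluate $E[Wf(F)]$ in two ways:
$$E[Wf(F)]=\rho\,Ef'(F)+O(\eta), \tag{10}$$
$$E[Wf(F)]=\rho\,Ef'(Z)+O(\eta). \tag{11}$$
Together these give $Ef'(F)-Ef'(Z)=O(\eta)$. By (8), also $Ef(F)-Ef(Z)=O(\eta)$. Adding gives $P(F>z)-P(Z>z)=O(\eta)$ uniformly in $z$, which is the theorem. It remains to prove (10) and (11).

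### Step 3. Proof of (10)

Let $L=\sum_iD_i$. Then $\|LF\|_2^2=\sum_{i,l}\|D_lD_iF\|_2^2$ and $D_lD_iF=\sum_ka_{i+u_k}D_lD_iX_{i+u_k}$. Minkowski's inequality gives
$$\|LF\|_2\le\sum_k\Big(\sum_h\min(\delta_k,\delta_h)^2\Big)^{1/2}\le\sum_k\sqrt k\,\delta_k+\sum_k\ \sum_{r\ge0:\,2^{r+1}>k}2^{r/2}\delta_{2^r}.$$
The double sum is at most $2\sum_r2^{3r/2}\delta_{2^r}$, which is bounded by monotonicity of $(\delta_k)$. Thus $\|LF\|_2\le C$.

We now use a monotonicity device of Shao and Zhang [SZ]. The function $v=\mathbf 1_{(z,\infty)}+f$ is nondecreasing, $0\le v\le 2$, and $|f'(y)-f'(x)|\le|v(y)-v(x)|$. Hence
$$|f(y)-f(x)-f'(x)(y-x)|\le(y-x)\big(v(y)-v(x)\big).$$
By (6) and $\|P_iW\|_\infty\le C\eta$,
$$\big|E[Wf(F)]-E[T(W,F)f'(F)]\big|\le C\eta\sum_iE[\nabla_iF\,\nabla_iv(F)]=2C\eta\,E[v(F)LF]=O(\eta).$$
Lemma 5 with $U=W$, $V=F$, exponents $(6,3,2)$ and $G=T(W,F)$ gives $\|T(W,F)-\rho\|_2\le C\eta$. Since $|f'|\le1$, (10) follows.

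### Step 4. A weighted increment bound

Put $M=\eta^{-1/3}$ and $\widetilde W=\chi_M(W)$. We claim that
$$\max_i\|\widetilde W\nabla_iF\|_3\le C\eta,\qquad\sum_i\|\widetilde W\nabla_iF\|_3^2\le C. \tag{12}$$

Let $\ell=\lceil1/\eta\rceil$ and $i=j-u_k$. Obtain $W^\circ$ from $W$ by integrating out the inputs in $\mathcal N_\ell(j)$. By (9), $|W-W^\circ|\le C\ell\eta\le C$ and $\|W^\circ\|_3\le C$. Moreover, $W^\circ$ is independent of $\nabla_iX_j^{[\ell]}$. As $|\widetilde W|\le|W^\circ|+C$, we obtain
$$\|\widetilde W\nabla_iX_j^{[\ell]}\|_3\le C\delta_k .$$
By (3), $\|X_j-X_j^{[\ell]}\|_3\le C\eta$, so $\|\nabla_i(X_j-X_j^{[\ell]})\|_3\le C\min(k^{-3/2},\eta)$. Therefore
$$\|\widetilde W\nabla_{j-u_k}X_j\|_3\le C\delta_k+CM\min(k^{-3/2},\eta).$$
The right side has a bounded sum over $k$, because $\sum_k\min(k^{-3/2},\eta)\le C\eta^{1/3}$. Young's inequality now gives (12).

### Step 5. Proof of (11)

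Let $\varphi$ solve (7) for our $f$. We have $EW=0$ and $E|W-\widetilde W|\le M^{-3}EW^4\le C\eta$. Thus
$$E[Wf(F)]=E[F\widetilde W\varphi(F)]-E[\widetilde W\varphi'(F)]+O(\eta). \tag{13}$$
From $\nabla_i(\widetilde W\varphi(F))=\widetilde W\nabla_i\varphi(F)+\varphi(F^{(i)})\nabla_i\widetilde W$ we get
$$\nabla_i(\widetilde W\varphi(F))=\widetilde W\varphi'(F)\nabla_iF+\varphi(F)\nabla_iW+e_i,$$
where
$$|e_i|\le|\widetilde W||\nabla_iF|^2+|\nabla_iW||\nabla_iF|+2|\nabla_iW|\,\mathbf 1\{\max(|W|,|W^{(i)}|)>M\}.$$
By (9), $P(|W|>M)\le C\eta^2$. With (2) and (12), this yields
$$\|e_i\|_{3/2}\le C\eta\,(\|\nabla_iF\|_3+\|\nabla_iW\|_\infty).$$
Hence $\sum_i\|P_iF\|_3\|e_i\|_{3/2}\le C\eta$ by Cauchy–Schwarz. Applying (6) with $U=F$ in (13) gives
$$E[Wf(F)]=E\big[(T(F,F)-1)\,\widetilde W\varphi'(F)\big]+E[T(F,W)\varphi(F)]+O(\eta).$$

We apply Lemma 5 with exponents $(3,3,3)$ to both terms. For the first, take $G=\widetilde W\varphi'(F)$. Then $|\nabla_lG|\le2|\widetilde W\nabla_lF|+|\nabla_lW|$, so $\mu(I)\le C$ by (9) and (12). The first term is therefore $O(\eta)$.

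For the second, take $G=\varphi(F)$. This term equals $\rho E\varphi(F)+O(\eta)$, which is $\rho E\varphi(Z)+O(\eta)$ by (8). Finally, Gaussian integration by parts gives
$$E\varphi(Z)=E\big[Z(Z\varphi(Z)-\varphi'(Z))\big]=E[Zf(Z)]=Ef'(Z).$$
This proves (11), and Theorem 1. ∎

## 5. Proof of Theorem 2

As in the one-dimensional examples of [J2], we create a large third moment by a quadratic perturbation of a Gaussian field.

Let the inputs be standard normal. Put
$$B_r=\{0,\dots,2^r-1\}^d,\qquad m_r=|B_r|,\qquad v_{jr}=m_r^{-1/2}\mathbf 1_{j-B_r}.$$
Since $\omega_k=o(\sqrt k)$, there is an infinite set $\mathcal R\ni0$ of nonnegative integers with $\sum_{r\in\mathcal R}m_r^{-3/2}\sum_{k\le m_r}\omega_k<\infty$. Define
$$X_j=\varepsilon_j+\sum_{r\in\mathcal R}m_r^{-1}\big(\langle v_{jr},\varepsilon\rangle^2-1\big).$$
Factoring a difference of squares gives $\delta_{u,p}\le C_p\sum_{r\in\mathcal R:\,u\in B_r}m_r^{-3/2}$. The $B_r$ are nested, so $\delta^*_{k,p}\le C_p\sum_{r\in\mathcal R:\,m_r\ge k}m_r^{-3/2}$. Both summability claims follow.

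Put $N=n^d$, $b=\mathbf 1_{\Gamma_n}$ and $\ell_n=\#\{r\in\mathcal R:2^r\le n/2\}$. Then $\ell_n\to\infty$ and $\ell_n=O(\log n)$. We have
$$S_{\Gamma_n}=\langle b,\varepsilon\rangle+\langle\varepsilon,\Lambda\varepsilon\rangle-\operatorname{tr}\Lambda,\qquad \Lambda=\sum_{r\in\mathcal R}m_r^{-1}\sum_{j\in\Gamma_n}v_{jr}\otimes v_{jr}.$$
By orthogonality and (2), its variance $s^2$ lies in $[N,CN]$.

The $r$th summand of $\Lambda$ is positive semidefinite, has norm at most $1$ by Young's inequality, and has trace $N/m_r$. Hence $\|\Lambda\|\le\ell_n+C$. If $2^r\le n/2$, at least $2^{-d}N$ sites $j$ have $j-B_r\subset\Gamma_n$. Hence $\langle b,\Lambda b\rangle\ge2^{-d}N\ell_n$.

Diagonalizing $\Lambda$, write
$$F=S_{\Gamma_n}/s=\sum_k\big(\beta_k\zeta_k+\lambda_k(\zeta_k^2-1)\big)$$
with i.i.d. standard normal $\zeta_k$. Here $\sum(\beta_k^2+2\lambda_k^2)=1$ and $0\le\lambda_k\le q:=\|\Lambda\|/s=O(\ell_n/\sqrt N)$. The third moment $\tau=\sum(6\beta_k^2\lambda_k+8\lambda_k^3)$ satisfies $c\,\ell_n/\sqrt N\le\tau\le6q$.

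The function
$$\log Ee^{itF}=\sum_k\Big(-\frac{t^2\beta_k^2}{2(1-2it\lambda_k)}-it\lambda_k-\frac12\log(1-2it\lambda_k)\Big)$$
has fourth derivative bounded on $\mathbb R$ by $C\sum(\beta_k^2\lambda_k^2+\lambda_k^4)\le Cq^2$. Since the exponential is 1-Lipschitz on the left half-plane, Taylor's formula gives, for all real $t$,
$$Ee^{itF}=e^{-t^2/2}(1-i\tau t^3/6)+O\big(q^2(t^4+t^6)\big).$$
Take $h(x)=xe^{-x^2/2}=(2\pi)^{-1/2}\int te^{-t^2/2}\sin(tx)\,dt$. Then $Eh(Z)=0$, while $Eh(F)=-c'\tau+O(q^2)$ with $c'>0$. Also $|Eh(F)-Eh(Z)|\le\|h'\|_{L^1}\,d_K(F,Z)$ and $q^2=o(\tau)$. So $d_K(F,Z)\ge c''\ell_n/\sqrt N$ for large $n$. ∎

## 6. Proof of Theorem 3

Write $N=|\Gamma|$, and use the local approximation of Section 2 with $p=2$. We use symmetrization and Dudley's entropy bound for processes with subgaussian increments [vdVW, Sections 2.2–2.3].

### Part (a) under (U)

Since $\Gamma$ is finite, we may replace $X$ by $X^{[n]}$ and let $n\to\infty$ afterwards. We follow the interpolation argument of [IHV]. By (5) and $D_i^2=D_i$,
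$$\nu_X=\int_0^1\sum_iD_iQ_t\nu_X\,\frac{dt}t=\int_0^1E_\xi\,\Pi_\xi\sum_i(\xi_i-t)D_i\nu_X\,\frac{dt}{t(1-t)}.$$
Put $\zeta_j^u=(\xi_{j-u}-t)D_{j-u}X_j$. Jensen's inequality gives
$$E\sup_w|\nu_X(w)|\le\int_0^1\sum_uN^{-1/2}\,E\sup_w\Big|\sum_{j\in\Gamma}w_j\zeta_j^u\Big|\,\frac{dt}{t(1-t)}.$$
For fixed $u$, the variables $(\zeta^u_j)_j$ are independent and centered given $\varepsilon$. Symmetrize them, and apply Dudley's bound using (U) with $\mu_j$ proportional to $(\zeta_j^u)^2$. This yields
$$E\sup_w\Big|\sum_jw_j\zeta_j^u\Big|\le CJ\,E\Big(\sum_j(\zeta_j^u)^2\Big)^{1/2}\le CJ\sqrt{Nt(1-t)}\;\delta_{u,2}.$$
Summing over $u$ and integrating in $t$ proves (a).

### Part (a) under (B)

We first show that if $Y$ is any stationary field with $Y_j$ a function of the inputs in $\mathcal N_m(j)$, then
$$E\sup_w|\nu_Y(w)|\le CJ\sqrt m\,\|Y_0\|_2. \tag{14}$$

Each input is used by at most $m$ of the $Y_j$. Finner's inequality [F] therefore gives $E\prod_j\psi_j(Y_j)\le\prod_j\|\psi_j(Y_j)\|_m$ for nonnegative functions $\psi_j$.

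Consider a sum of centered variables $f_j(Y_j)$, each bounded by $b$, whose variances add up to at most $v$. By Finner's inequality, its log-Laplace transform at $\theta$ is at most $m\theta^2v$ whenever $|\theta|\le1/(mb)$. Consequently, for $h\ge1$, the expected maximum absolute value of at most $e^{2h}$ such sums is at most
$$C(\sqrt{mvh}+mbh). \tag{15}$$

We now chain with truncation, following [B, O]. Treating positive and negative parts separately, assume $Y\ge0$ and $EY_0^2=1$. For $s\ge0$, put
$$h_s=\mathcal H(2^{-s}),\qquad b_s=2^{-s}\sqrt{N/(mh_s)},\qquad Y^s=Y\wedge b_s-Y\wedge b_{s+1}.$$
For each $w$, choose a bracket $[\underline w^s,\overline w^s]$ containing it from the cover at scale $2^{-s}$. Put $\underline w^{-1}=0$. Summation by parts gives
$$\nu_Y(w)=\nu_{(Y-b_0)_+}(w)+\sum_{s\ge0}\nu_{Y^s}(w-\underline w^s)+\sum_{s\ge0}\nu_{Y\wedge b_s}(\underline w^s-\underline w^{s-1}).$$
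The expected supremum of the absolute value of the first term is at most $2\sqrt N/b_0=2\sqrt{mh_0}$. Since $Y^s\ge0$ and $EY_0^s\le1/b_{s+1}$,
$$|\nu_{Y^s}(w-\underline w^s)|\le|\nu_{Y^s}(\overline w^s-\underline w^s)|+2^{1-s}\sqrt{mh_{s+1}}.$$
Bound (15) applies to both families $\nu_{Y^s}(\overline w^s-\underline w^s)$ and $\nu_{Y\wedge b_s}(\underline w^s-\underline w^{s-1})$, with $h=h_s$, $v=5\cdot4^{-s}$ and $b=b_s/\sqrt N$. It gives $C2^{-s}\sqrt{mh_s}$ for each. As $\sum_s2^{-s}\sqrt{h_s}\le2J$, (14) follows.

Apply (14) to each term of
$$X=X^{[1]}+\sum_{r\ge0}\big(X^{[2^{r+1}]}-X^{[2^r]}\big).$$
By (3), the total is at most $CJ\sum_r2^r\delta_{2^r}\le CJ\Delta_2$. This proves (a).

### Part (b)

Give $\mathcal W_n$ the $L^2$ metric of the uniform measure on $\Gamma_n$. Under either (U) or (B), its covering numbers are at most $e^{\mathcal H(x)}$.

By (2), $\gamma_X$ has subgaussian increments, uniformly in $n$. By (2) with $p=\infty$ and Azuma's inequality, so does $\nu_Y$ for each bounded local approximation $Y$. Dudley's bound shows that their expected moduli of continuity at scale $x$ tend to $0$ as $x\to0$, uniformly in $n$. By (4) and part (a) applied to $X-Y$, the same holds for $\nu_X$. Passing to nets, we may therefore assume that $\mathcal W_n$ is a list of fixed finite length.

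Every subsequence has a further subsequence along which the covariance matrices converge. Second moments are bounded, so convergence in law implies convergence in $d_W$. By the Cramér–Wold device, it suffices to show that
$$d_W(S,\|S\|_2Z)\to0\quad\text{for } S=\sum_j a_jX_j,\quad\text{when }\|a\|_2=O(1)\text{ and }\|a\|_\infty\to0 .$$
With a bounded local $Y$ in place of $X$, and $s=\|S\|_2$, Theorem 1 bounds this distance by
$$\min\big(2s,\ C\,\Theta_3(Y)^3\|a\|_2^2\|a\|_\infty/s^2\big)\longrightarrow0 .$$
Returning from $Y$ to $X$ changes the distance by at most $C\|a\|_2\Delta_2(X-Y)$. This is arbitrarily small by (4), which proves (b).

### Part (c)

Take $\Gamma_n=\{1,\dots,n\}^d$ and $w_j(A)=\lambda(nA\cap R_j)$. Brackets for $\mathcal A$ give (B), with $\mathcal H$ independent of $n$.

Suppose instead that $\mathcal A$ is VC. Given a probability $\mu$ on $\Gamma_n$, let $\tilde\mu$ spread the mass $\mu_j$ uniformly over $R_j/n$. Then
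$$\|w(A)-w(B)\|^2_{L^2(\mu)}\le\tilde\mu(A\triangle B).$$
The $L^2(\tilde\mu)$ covering numbers of a VC class of index $V$ are at most $C_Vx^{-2(V-1)}$ [vdVW, Theorem 2.6.4]. So (U) holds, again uniformly in $n$.

By (b), it remains to prove convergence of the Gaussian processes $A\mapsto\gamma_X(w(A))$. Their increments have standard deviation at most $C\Delta_2\lambda(A\triangle B)^{1/2}$, so they are tight by Dudley's bound.

Let $f_n^A$ be the function obtained by averaging $\mathbf 1_A$ over each cell $R_j/n$. The covariance at $(A,B)$ is
$$\sum_uE(X_0X_u)\int_{\mathbb R^d} f_n^A(x)\,f_n^B(x+u/n)\,dx .$$
Each integral is at most $1$. It tends to $\lambda(A\cap B)$, because $f_n^A\to\mathbf 1_A$ in $L^2$ and translation is continuous in $L^2$. Finally, $\sum_u|E(X_0X_u)|<\infty$ by [EVW, Proposition 2]. The covariance therefore tends to $\sigma^2\lambda(A\cap B)$. ∎
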